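\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\tv}{\mathsf{t}}
\newcommand{\fv}{\mathsf{f}}
\newcommand{\nv}{\mathsf{n}}
\newcommand{\bv}{\mathsf{b}}
\newcommand{\DML}{\mathsf{DML}}
\newcommand{\DMA}{\mathsf{DMA}}
\newcommand{\cl}{\mathsf{C}}
\newcommand{\sys}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bs}{{\bar\sigma}}
\newcommand{\bt}{{\bar\tau}}
\newcommand{\To}{\Rightarrow}
\newcommand{\mr}[4]{[#1,#2\mid #3,#4]}
\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The lattice of four-valued expansions of Belnap--Dunn logic}
\author{Claude}
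\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all clones on a four-element set which contain the operations of the four-element De~Morgan lattice, that is, all four-valued expansions of Belnap--Dunn logic up to interdefinability of connectives. There are exactly $570$ of them, and exactly $187$ contain the clone $\DMA$ of the four-element De~Morgan algebra. Each is defined by some of $22$ explicit relations and is generated by its ternary functions. We also show that there is a continuum of clones below $\DMA$, which answers a question of P\v{r}enosil. Finally, we identify and count the expansions which are selfextensional, protoalgebraic, truth-equational, and algebraizable. No proof depends on a computer search.
\end{abstract}

\maketitle

\section{Introduction}

Belnap--Dunn logic~\cite{belnap,dunn} evaluates propositions in the set $\{\tv,\fv,\nv,\bv\}$, whose elements are read as True, False, Neither, and Both. Its conjunction, disjunction, and negation make this set into a De~Morgan lattice, which becomes a De~Morgan algebra if the constants $\tv$ and $\fv$ are included. These connectives are too weak for many purposes, and numerous implications, modalities, and further negations have been added to them. If we identify two sets of connectives whenever each defines the other, then a four-valued expansion of the logic is simply a clone above the clone $\DML$ of the De~Morgan lattice, or above the clone $\DMA$ of the De~Morgan algebra if the constants are present.

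The purpose of this paper is to list all of these clones and to say how they are ordered. We prove that there are exactly $187$ clones above $\DMA$ and exactly $570$ clones above $\DML$.

The closest earlier work is that of P\v{r}enosil~\cite{prenosil}. Continuing the study of expressive power by Arieli and Avron~\cite{arieli-avron,avron99}, he showed that $\DMA$ has three covers, found the ten clones above $\DMA$ which contain the discriminator, and gave criteria for a clone above $\DMA$ to belong to the main classes of abstract algebraic logic. He noted that the Baker--Pixley theorem makes the lattice above $\DMA$ finite, but did not consider it practical to determine this lattice. He also asked whether the lattice below $\DMA$ is countable. Karpenko~\cite{karpenko} drew lattices formed by some particular expansions, and Pynko~\cite{pynko} characterized a number of logical properties of arbitrary four-valued expansions. Complete lists of the kind that we seek are known on three elements: Devyatkin~\cite{devyatkin} found the twelve three-valued expansions of Kleene's logic, and Moiseev~\cite{moiseev} the $33$ clones which contain the lattice operations of a chain and all constants.

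We follow the route through binary relations suggested in~\cite{prenosil}. What makes it passable by hand is that, apart from products and bijections, all subalgebras of the square of the De~Morgan lattice are instances of a single formula, and they compose according to a single law (Section~\ref{sec:relations}). This reduces the problem to finding the subsets of a $22$-element set which are closed under a short list of rules. We solve it in Section~\ref{sec:above}. The theorems of~\cite{prenosil} on covers and on discriminator clones can then be read off the list, and we obtain a sharp bound on the arity of generators.

Below $\DMA$ the picture is entirely different. In Section~\ref{sec:below} we encode graph homomorphisms by De~Morgan terms and obtain a continuum of clones, already below $\DML$. The answer to P\v{r}enosil's question is therefore negative.

In the last part of the paper (Section~\ref{sec:classification}) we return to logic. Each of the properties considered in~\cite{prenosil} turns out to be decided by at most six relations, whether or not the constants are present. We can therefore say exactly which expansions have it. For example, $27$ of the $570$ expansions are protoalgebraic, $24$ are algebraizable, and $14$ are selfextensional.

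\section{Preliminaries}
\label{sec:prelim}

In this section we fix our notation and recall how clones with a majority function are described by binary relations. As in~\cite{prenosil}, functions have non-zero arity, so constants are treated as unary functions.

Let $D:=\{\tv,\fv,\nv,\bv\}$. The operations $\wedge$ and $\vee$ refer to the lattice with bottom $\fv$, top $\tv$, and incomparable elements $\nv$ and $\bv$. The \emph{negation} $-x$ exchanges $\tv$ and $\fv$ and fixes $\nv$ and $\bv$. The \emph{conflation} $\partial x$ exchanges $\nv$ and $\bv$ and fixes $\tv$ and $\fv$. The \emph{information order} $\sqsubseteq$ has bottom $\nv$, top $\bv$, and incomparable elements $\tv$ and $\fv$. A function is \emph{persistent} if it preserves $\sqsubseteq$ and \emph{harmonious} if it commutes with $\partial$. We put
\[
\DML:=\Clo(\wedge,\vee,-),\qquad \DMA:=\Clo(\wedge,\vee,-,\tv,\fv).
\]
Define $p,q\colon D\to\{0,1\}$ by $p^{-1}\{1\}=\{\tv,\bv\}$ and $q^{-1}\{1\}=\{\tv,\nv\}$. Then $x\mapsto(p(x),q(x))$ is a lattice isomorphism onto $\{0,1\}^2$, and
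\[
p(-x)=1-q(x),\qquad q(-x)=1-p(x),\qquad p(\partial x)=q(x).
\]

Throughout the paper, $\sigma,\tau,\rho$ range over $\{\nv,\bv\}$ and $\bs:=\partial\sigma$. The sets
\[
B:=\{\tv,\fv\},\qquad A_\nv:=\{\tv,\fv,\nv\},\qquad A_\bv:=\{\tv,\fv,\bv\},\qquad D
\]
will be called \emph{sorts}. The subuniverses of $\langle D,\wedge,\vee,-\rangle$ are the four sorts, the singletons $\{\nv\}$ and $\{\bv\}$, and $\emptyset$. We write $\id_U$ for the equality relation on $U$, and $R\circ R'$ for the set of all $(x,z)$ such that $(x,y)\in R$ and $(y,z)\in R'$ for some $y$. The clone of all functions preserving each relation in a set $\sys$ is $\Pol\sys$. The set of all \emph{binary} relations preserved by a clone $\cl$ is $\Inv\cl$.

\begin{definition}[Systems]
A \emph{compatible relation} is a member of $\Inv\DML$. A \emph{system} is a set of compatible relations which contains $\emptyset$, $\id_D$, and $D\times D$ and is closed under intersection, composition, and converse. We say that a set $U\subseteq D$ belongs to a system if $\id_U$ does.
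\end{definition}

A system contains the domain and range of each of its members, because $\id_{\dom R}=\id_D\cap(R\circ R^{-1})$. If it contains $U$ and $V$, then it also contains $U\times V=\id_U\circ(D\times D)\circ\id_V$.

The clone $\DML$ contains the majority function $m=(x\wedge y)\vee(y\wedge z)\vee(x\wedge z)$. The theorem of Baker and Pixley~\cite{baker-pixley} therefore tells us two things. Firstly, $\cl=\Pol\Inv\cl$ for each clone $\cl\supseteq\DML$. Secondly, if $Q\subseteq D^k$ with $k\geq2$ is preserved by $m$, then a tuple lies in $Q$ as soon as each of its projections to two coordinates lies in the corresponding projection of $Q$.

The following consequence is known; it is essentially contained in~\cite{bergman,jcc}. We include the short proof, which starts from Geiger's argument~\cite{geiger}.

\begin{lemma}[Galois Lemma]\label{lem:galois}
The maps $\Inv$ and $\Pol$ are mutually inverse order-reversing bijections between clones above $\DML$ and systems.
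\end{lemma}

\begin{proof}
Each $\Inv\cl$ is a system and $\cl=\Pol\Inv\cl$. It remains to show that a system $\sys$ contains each non-empty relation $R=\{(a_1,c_1),\dots,(a_k,c_k)\}$ preserved by $\Pol\sys$. This relation consists of the pairs $(f(\bar a),f(\bar c))$, where $f$ ranges over the $k$-ary functions in $\Pol\sys$. Treating the values of $f$ as variables, we see that $R(x,y)$ is defined by an existentially quantified conjunction of atomic formulas over $\sys$.

We eliminate the quantifiers one at a time. Let $z$ be a quantified variable. Using intersections and converses, and adding trivial conjuncts, we may assume that the conjuncts which involve $z$ are $z\in U_0$ and $R_1(x_1,z),\dots,R_l(x_l,z)$. Here $l\geq2$, the variables $x_1,\dots,x_l,z$ are distinct, and $U_0,R_1,\dots,R_l$ belong to $\sys$. Quantifying over $z$ in their conjunction defines a relation $Q\subseteq D^l$ preserved by $m$. Its projection to coordinates $i\neq j$ is $R_i\circ\id_U\circ R_j^{-1}\in\sys$, where $U:=U_0\cap\ran R_1\cap\dots\cap\ran R_l$. Hence $Q$ is defined by a quantifier-free conjunction over $\sys$. In the end $R$ itself is defined by such a conjunction in the variables $x,y$, so $R\in\sys$.
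\end{proof}

\section{Relations compatible with the De~Morgan lattice}
\label{sec:relations}

We now describe the compatible relations, along with their restrictions, intersections, and compositions. Let $*$ be a symbol which is not an element of $D$.

\begin{definition}[Marked relations]
Let $U$ and $V$ be sorts, $\mu\in(U\setminus B)\cup\{*\}$, and $\nu\in(V\setminus B)\cup\{*\}$. Put
\[
\mr U\mu V\nu:=\{(x,y)\in U\times V: x=\mu\text{ or }y=\nu\text{ or }x=y\in B\}.
\]
This expression is \emph{reduced} if the relation has domain $U$ and range $V$. A \emph{marked relation} is one given by a reduced expression in which $\mu\neq*$ or $\nu\neq*$. Its \emph{left end} is $(U,\mu)$ and its \emph{right end} is $(V,\nu)$.
\end{definition}

The domain of $\mr U\mu V\nu$ is $U$ if $\nu\neq*$ and $U\cap(B\cup\{\mu\})$ otherwise, and symmetrically for the range. Each expression can thus be reduced by shrinking $U$ and $V$. If $\mu=\nu=*$, the result is $\id_B$. The marked relations are
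\begin{align*}
L_{\sigma\tau}&:=\mr D\sigma D\tau, & E_\sigma&:=\mr{A_\sigma}\sigma D*,\\
S_{\sigma\tau}&:=\mr{A_\sigma}\sigma D\tau, & O_{\sigma\tau}&:=\mr{A_\sigma}\sigma{A_\tau}*,\\
C_{\sigma\tau}&:=\mr{A_\sigma}\sigma{A_\tau}\tau, & N_\sigma&:=\mr{A_\sigma}\sigma B*,
\end{align*}
and their converses. A marked relation determines its ends: for example, $\mu$ is the unique $x\notin B$ related to $\tv$, if there is one. Note that $L_{\sigma\tau}^{-1}=L_{\tau\sigma}$ and $C_{\sigma\tau}^{-1}=C_{\tau\sigma}$, and that $L_{\nv\bv}$ is the information order. We abbreviate $C_{\sigma\sigma}$ to $C_\sigma$.

We also need the graph $H$ of $\partial$ and its restriction $I:=\id_B\cup\{(\nv,\bv)\}$. By a \emph{bijection} we shall mean one of the relations $H$, $I$, $I^{-1}$, or $\id_U$ for a sort $U$. A \emph{product} is a relation $U\times V$ where $U$ and $V$ are subuniverses. No relation is of more than one of these three kinds. The following equalities are immediate from the definitions:
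\begin{equation}\label{eq:meets}
\begin{aligned}
L_{\sigma\nv}\cap L_{\sigma\bv}&=E_\sigma, & L_{\nv\nv}\cap L_{\bv\bv}&=H, & L_{\nv\bv}\cap L_{\bv\nv}&=\id_D,\\
L_{\sigma\sigma}\cap\id_D&=\id_{A_\sigma}, & L_{\nv\bv}\cap H&=I, & H\cap\id_D&=\id_B,\\
S_{\sigma\nv}\cap S_{\sigma\bv}&=E_\sigma, & O_{\nv\bv}\cap O_{\bv\nv}^{-1}&=I, & O_{\sigma\sigma}\cap O_{\sigma\sigma}^{-1}&=\id_{A_\sigma}.
\end{aligned}
\end{equation}

\begin{lemma}[Compatible relations]\label{lem:relations}
The compatible relations are precisely the products, the bijections, and the marked relations.
\end{lemma}

\begin{proof}
Let $R\neq\emptyset$ be compatible. If its domain or range is a singleton, it is a product. Otherwise both are sorts, so the top of $R$ is $(\tv,\tv)$ and its bottom is $(\fv,\fv)$. We may then view $R$ as a bounded sublattice of $\{0,1\}^4$ with coordinates $p(x),q(x),p(y),q(y)$. Such a sublattice is the solution set of those inequalities between two coordinates which hold in it.

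The inequalities $p(x)\leq q(x)$ and $q(x)\leq p(x)$ say that $x\in A_\nv$ and $x\in A_\bv$, respectively, and likewise for $y$. Since $R$ is closed under negation, the other eight inequalities hold in pairs, and these pairs define the following relations:
\begin{align*}
L_{\nv\bv}&\colon\ p(x)\leq p(y),\ q(y)\leq q(x), & L_{\nv\nv}&\colon\ p(x)\leq q(y),\ p(y)\leq q(x),\\
L_{\bv\nv}&\colon\ p(y)\leq p(x),\ q(x)\leq q(y), & L_{\bv\bv}&\colon\ q(y)\leq p(x),\ q(x)\leq p(y).
\end{align*}
These four relations are compatible, and $R$ is the intersection of some of them with a product of sorts. By~\eqref{eq:meets}, a non-empty family of them intersects in some $L_{\sigma\tau}$, in some $E_\sigma^{\pm1}$, or in a subset of $H$ or $\id_D$ which contains $\id_B$. Such a subset is a bijection, and intersecting any of these relations with a product of sorts yields a marked relation or a bijection. Conversely, each marked relation and each bijection arises in this way.
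\end{proof}

Exactly $16+7+32=55$ of these relations contain $(\tv,\tv)$. This is the number of subalgebras of the square of the De~Morgan algebra familiar from natural duality theory~\cite{clark-davey}.

To restrict the range of $\mr U\mu V\nu$ to a sort $W\subsetneq V$, we replace $V$ by $W$, replace $\nu$ by $*$ if $\nu\notin W$, and reduce. The results are shown in Figure~\ref{fig:restrictions}.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
R & W=A_\tau & W=A_\bt & W=B\\ \hline
L_{\sigma\tau} & S_{\tau\sigma}^{-1} & O_{\sigma\bt} & N_\sigma\\
S_{\sigma\tau} & C_{\sigma\tau} & O_{\sigma\bt} & N_\sigma\\
E_\sigma & O_{\sigma\tau} & O_{\sigma\bt} & N_\sigma\\
S_{\tau\sigma}^{-1},\ C_{\sigma\tau},\ O_{\sigma\tau} & & & N_\sigma\\
E_\sigma^{-1},\ O_{\sigma\tau}^{-1},\ N_\sigma^{-1} & & & \id_B
\end{array}
\]
\caption{The relations $R\cap(D\times W)$ for sorts $W\subsetneq\ran R$}
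\label{fig:restrictions}
\end{figure}

\begin{lemma}[Composition Lemma]\label{lem:composition}
For marked relations in reduced form,
\[
\mr U\mu V\nu\circ\mr V{\mu'}W{\nu'}=
\begin{cases}U\times W&\text{if }\nu=\mu'\neq*,\\ \mr U\mu W{\nu'}&\text{otherwise.}\end{cases}
\]
If $g$ is a bijection from $V$ onto $W$, then $\mr U\mu V\nu\circ g=\mr U\mu W{g(\nu)}$, where $g(*):=*$.
\end{lemma}

\begin{proof}
If $\nu=\mu'\neq*$, then this element links each $x\in U$ to each $z\in W$. Suppose otherwise. The pair $(x,z)\in U\times W$ lies in the composite if $x=\mu$, because the second relation has range $W$. It also does so if $z=\nu'$, for the symmetric reason, or if $x=z\in B$. Conversely, let $y$ link $x\neq\mu$ to $z\neq\nu'$. Then $y=\nu$ or $x=y\in B$, and also $y=\mu'$ or $y=z\in B$. This forces $x=y=z\in B$. The last claim holds because $g$ fixes $B$ pointwise.
\end{proof}

In particular,
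\begin{equation}\label{eq:C}
C_\sigma=E_\sigma\circ E_\sigma^{-1}=O_{\sigma\tau}\circ O_{\sigma\tau}^{-1},\qquad C_{\sigma\tau}=N_\sigma\circ N_\tau^{-1}.
\end{equation}

\section{De~Morgan clones above $\DML$}
\label{sec:above}

In this section we first show that a clone above $\DML$ is determined by which of $22$ relations it preserves, and we characterize the combinations which occur. We then list these combinations.

\begin{definition}[Basic relations and profiles]
The \emph{basic relations} are
\[
\{\sigma\},\quad A_\sigma,\quad B,\quad C_\sigma,\quad O_{\sigma\tau},\quad E_\sigma,\quad S_{\sigma\tau},\quad L_{\sigma\sigma},\quad L_{\nv\bv},\quad H,\quad I.
\]
The \emph{profile} of a clone is the set of basic relations which it preserves. When speaking of sets of basic relations, we identify $L_{\bv\nv}$ with its converse $L_{\nv\bv}$.
\end{definition}

\begin{definition}[Closed sets]
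A set of basic relations is \emph{closed} if, for all $\sigma,\tau,\rho$, it contains the conclusion of each rule below whenever it contains the premises.
\begin{enumerate}[(R1)]
\item $A_\nv,A_\bv\To B$;\quad $H\To B$;\quad $I\To A_\sigma$;\quad $H,A_\sigma\To I$;\quad $O_{\nv\bv},O_{\bv\nv}\To I$.
\item $C_\sigma\To A_\sigma$;\quad $L_{\sigma\sigma}\To A_\sigma$;\quad $O_{\sigma\tau}\To A_\tau$;\\
$O_{\sigma\tau}\To C_\sigma$;\quad $E_\sigma\To C_\sigma$;\quad $S_{\sigma\tau}\To C_\sigma$.
\item $L_{\sigma\tau},A_\sigma\To S_{\sigma\tau}$;\quad $S_{\sigma\tau},A_\bt\To O_{\sigma\bt}$;\quad $E_\sigma,A_\tau\To O_{\sigma\tau}$;\\
$L_{\sigma\tau},B\To C_\sigma$;\quad $S_{\sigma\tau},B\To C_\tau$.
\item $S_{\sigma\nv},S_{\sigma\bv}\To E_\sigma$;\quad $E_\sigma,L_{\nv\bv}\To S_{\sigma\sigma}$;\quad $L_{\nv\nv},L_{\bv\bv}\To H$;\\
$H,L_{\sigma\tau}\To L_{\sigma\bt}$;\quad $H,S_{\sigma\tau}\To S_{\sigma\bt}$.
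\item $O_{\sigma\bs},X_\bs\To X_\sigma$;\quad $I,X_\bs\To X_\sigma$;\quad $I,O_{\sigma\tau}\To O_{\sigma\bt}$.\\
Here $(X_\bs,X_\sigma)$ is any of $(C_\bs,C_\sigma)$, $(O_{\bs\rho},O_{\sigma\rho})$, $(E_\bs,E_\sigma)$, $(S_{\bs\rho},S_{\sigma\rho})$.
\item $\{\bs\},Y\To\{\sigma\}$, where $Y$ is any of $S_{\sigma\sigma}$, $E_\sigma$, $O_{\sigma\bs}$, $I$, $H$.
\end{enumerate}
\end{definition}

\begin{lemma}[Soundness Lemma]\label{lem:sound}
The basic relations in a system form a closed set, and this set determines the system.
\end{lemma}

\begin{proof}
The rules (R1) and (R2) follow by taking domains and ranges and from~\eqref{eq:meets} and~\eqref{eq:C}, once we observe that $B=A_\nv\cap A_\bv$, that $H\cap(A_\sigma\times D)=I^{\pm1}$, and that $S_{\sigma\tau}\cap(D\times A_\sigma)$ is $C_\sigma$ or $O_{\sigma\sigma}$. The rules (R3) follow from Figure~\ref{fig:restrictions} and~\eqref{eq:C}.

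The first and third rules of (R4) follow from~\eqref{eq:meets}. For the others we compute $E_\sigma\circ L_{\bs\sigma}$, $L_{\sigma\tau}\circ H$, and $S_{\sigma\tau}\circ H$ by the Composition Lemma. For (R5) we compose $X_\bs$ with $O_{\sigma\bs}$ or $I^{\pm1}$ on the left (and with the converse on the right if $X_\bs=C_\bs$), and we compose $O_{\sigma\tau}$ with $I^{\pm1}$ on the right. For (R6), note that $Y\cap(D\times\{\bs\})$ has domain $\{\sigma\}$, after replacing $I$ by $I^{-1}$ if necessary.

Finally, a non-empty product or a relation $\id_U$ lies in a system if and only if its domain and range do. By Figure~\ref{fig:restrictions} and~\eqref{eq:C}, $N_\sigma$ lies in a system if and only if $C_\sigma$ and $B$ do. Since $B=A_\nv\cap A_\bv$, it follows in the same way that $C_{\nv\bv}$ lies in it if and only if $C_\nv$ and $C_\bv$ do. By Lemma~\ref{lem:relations}, every other non-empty compatible relation is basic up to converse.
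\end{proof}

\begin{lemma}[Derived rules]\label{lem:derived}
Each closed set satisfies the rules
\[
L_{\sigma\sigma}\To S_{\sigma\sigma};\quad L_{\sigma\tau},A_\bt\To O_{\sigma\bt};\quad
S_{\sigma\tau},L_{\bt\rho}\To S_{\sigma\rho};\quad E_\sigma,L_{\tau\rho}\To S_{\sigma\rho}.
\]
\end{lemma}

\begin{proof}
In each case the premises yield $A_\sigma$, by (R2) or because $\bt=\sigma$. The first two rules now follow from (R3), and so do the last two when their second premise is $L_{\sigma\rho}$. Otherwise the second premise is $L_{\bs\rho}$ and the first is $S_{\sigma\sigma}$ or $E_\sigma$. If $\rho=\sigma$, the conclusion is a premise or follows from (R4). If $\rho=\bs$, we obtain $A_\bs$ and $S_{\bs\bs}$ from the second premise, then $O_{\sigma\bs}$ by (R3), and $S_{\sigma\bs}$ by (R5).
\end{proof}

\begin{lemma}[Completeness Lemma]\label{lem:complete}
Each closed set $\Pi$ is the set of basic relations of some system.
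\end{lemma}

\begin{proof}
Call a subuniverse \emph{admitted} if it is $\emptyset$, $D$, or a member of $\Pi$. Let $\sys$ consist of the following relations and their converses:
\begin{itemize}
\item $U\times V$ and $\id_U$ for admitted $U$ and $V$,
\item the binary members of $\Pi$,
\item $N_\sigma$ if $C_\sigma,B\in\Pi$, and $C_{\nv\bv}$ if $C_\nv,C_\bv\in\Pi$.
\end{itemize}
The basic relations in $\sys$ are those in $\Pi$. By (R1) and (R2), admitted sets are closed under intersection, and members of $\sys$ have admitted domains and ranges. We shall use two further observations.
\begin{enumerate}[(a)]
\item If a marked relation in $\sys$ has the end $(A_\sigma,\sigma)$, then $C_\sigma\in\Pi$. Moreover, $C_{\sigma\tau}\in\sys$ if $C_\sigma,C_\tau\in\Pi$.
\item If $\Pi$ contains $O_{\sigma\bs}$ or $I$, and $\sys$ contains a marked relation $\mr{A_\bs}\bs V\nu$, then $\sys$ contains $\mr{A_\sigma}\sigma V\nu$.
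\end{enumerate}
Here (a) holds by (R2) and the definition of $\sys$, and (b) holds by (R5), (a), and the definition of $\sys$. We prove in three steps that $\sys$ is a system.

(i) \emph{If $R\in\sys$ and $W$ is admitted, then $R\cap(D\times W)\in\sys$.} We may assume that $\emptyset\neq W\subsetneq\ran R$. The claim is clear if $R$ is a product or an equality relation. If $R$ is $H$ or $I^{\pm1}$, it follows from (R1) and (R6).

Let $R$ be marked and let $W$ be a sort. We go through Figure~\ref{fig:restrictions}. The entries $S_{\tau\sigma}^{-1}$, $O_{\sigma\tau}$, and $O_{\sigma\bt}$ lie in $\sys$ by (R3) and Lemma~\ref{lem:derived}. The entries $N_\sigma$ require $C_\sigma\in\Pi$, which follows from (R3) if $R$ is $L_{\sigma\tau}$ or $S_{\tau\sigma}^{-1}$ and from (a) otherwise. The entry $C_{\sigma\tau}$ requires $C_\sigma,C_\tau\in\Pi$. We have $C_\sigma\in\Pi$ by (a), and if $\tau\neq\sigma$, then $B\in\Pi$ by (R1), so $C_\tau\in\Pi$ by (R3).

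Now let $R=\mr U\mu V\nu$ be marked and let $W=\{\bs\}$. The restriction is $U'\times W$, where $U'=U$ if $\nu=\bs$ and $U'=\{\mu\}\cap D$ otherwise. The set $U'$ is obviously admitted unless $\mu=\sigma$ and $\nu\neq\bs$. As $\bs\in V$, in that case $R$ is $L_{\sigma\sigma}$, $S_{\sigma\sigma}$, $E_\sigma$, or $O_{\sigma\bs}$. Then $U'=\{\sigma\}$ is admitted by (R6) and Lemma~\ref{lem:derived}.

By taking converses, (i) also applies to restrictions of the domain.

(ii) \emph{If $R,R'\in\sys$, then $R\cap R'\in\sys$.} Restrict both relations to the intersection of their domains and the intersection of their ranges, and repeat until nothing changes. By (i), we may thus assume that they have the same domain $U$ and the same range $V$. We may also assume that they are incomparable, so neither is a product. Up to converse, Lemma~\ref{lem:relations} leaves the following cases.

If $U=V=D$, the intersection is one of the six in the first two rows of~\eqref{eq:meets}. From $L_{\sigma\nv}$ and $L_{\sigma\bv}$ we derive $A_\sigma$, then $S_{\sigma\nv}$ and $S_{\sigma\bv}$, and then $E_\sigma$. From $L_{\nv\bv}$ and $H$ we derive $B$, $C_\nv$, $A_\nv$, and $I$ in turn. The other four intersections lie in $\sys$ trivially or by a single rule.

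If $U=A_\sigma$ and $V=D$, the only incomparable pair is $S_{\sigma\nv},S_{\sigma\bv}$, and (R4) applies. If $U=A_\sigma$ and $V=A_\tau$, the only incomparable pair is $O_{\sigma\tau},O_{\tau\sigma}^{-1}$. Its intersection is $\id_{A_\sigma}$ or $I^{\pm1}$, and in the latter case (R1) applies. If $V=B$, there is no incomparable pair.

(iii) \emph{If $R,R'\in\sys$, then $R\circ R'\in\sys$.} By (i), we may assume that $\ran R=\dom R'=V$. If one of the relations is a product, the composite is $\dom R\times\ran R'$. If one is an equality relation or both are bijections, there is nothing to prove. If exactly one is a bijection, we may assume by taking converses that it is $R'$, and apply the Composition Lemma. For $R'=H$, the relation $R$ is $L_{\sigma\tau}$, $S_{\sigma\tau}$, or $E_\sigma$, and the composite is $L_{\sigma\bt}$, $S_{\sigma\bt}$, or $E_\sigma$, which lies in $\sys$ by (R4). For $R'=I^{\pm1}$, either $R=O_{\sigma\tau}$ and (R5) applies, or $R$ has the right end $(A_\tau,\tau)$ and (b) applies to $R^{-1}$.

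It remains to consider two marked relations whose composite is not a product. The composite then has the left end of $R$ and the right end of $R'$.

Suppose that $V=D$. If neither relation is of the form $L_{\sigma\tau}$, the composite is some $C_{\sigma\rho}$ and (a) applies. If exactly one is, then up to converse the composite is $S_{\sigma\tau}\circ L_{\bt\rho}=S_{\sigma\rho}$ or $E_\sigma\circ L_{\tau\rho}=S_{\sigma\rho}$, and Lemma~\ref{lem:derived} applies. If both are, the composite $L_{\sigma\tau}\circ L_{\bt\rho}=L_{\sigma\rho}$ equals one of its factors unless these are $L_{\nv\nv}$ and $L_{\bv\bv}$. In that case (R4) yields first $H$ and then $L_{\nv\bv}$.

Suppose that $V=A_\tau$. One of the two inner ends is $(A_\tau,*)$, so up to converse $R=O_{\sigma\tau}$. If $R'$ has the left end $(A_\tau,\tau)$, then the composite is $R'$ when $\sigma=\tau$, and (b) applies when $\sigma\neq\tau$. Otherwise $R'=O_{\rho\tau}^{-1}$, the composite is $C_{\sigma\rho}$, and (a) applies.

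Finally, if $V=B$, the composite is $N_\sigma\circ N_\rho^{-1}=C_{\sigma\rho}$, and (a) applies again.
\end{proof}

\begin{theorem}[Clones above $\DML$]\label{thm:main}
The map which sends a clone to its profile is an order-reversing isomorphism from the lattice of clones above $\DML$ onto the lattice of closed sets. Its inverse is $\Pi\mapsto\Pol\Pi$. A clone above $\DML$ contains $\DMA$ if and only if its profile contains neither $\{\nv\}$ nor $\{\bv\}$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:galois}, \ref{lem:sound}, and~\ref{lem:complete} give the isomorphism. If $\cl$ has profile $\Pi$, then $\Pol\Pi$ contains $\cl$ and preserves $\Pi$, so it has the same profile and equals $\cl$.

The constant $\tv$ preserves neither singleton. Conversely, a clone which preserves neither singleton contains unary functions $u_\sigma$ with $u_\sigma(\sigma)\neq\sigma$. The join of $x$, $u_\nv(x)$, $u_\bv(x)$, and their negations is then the constant $\tv$.
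\end{proof}

Joins of clones thus correspond to intersections of profiles, and meets to closures of unions. To identify the expansion given by some connectives, one only has to test them against the basic relations.

We now list the closed sets. By (R2)--(R4), each of them satisfies the \emph{local rules}
\[
S_{\sigma\bs}\To O_{\sigma\sigma},\quad E_\sigma\To O_{\sigma\sigma}\To C_\sigma,\quad
L_{\sigma\sigma}\To S_{\sigma\sigma}\To C_\sigma,\quad S_{\sigma\sigma},S_{\sigma\bs}\To E_\sigma.
\]

\begin{definition}[Types]
Let $\Pi$ satisfy the local rules. Its \emph{type at $\sigma$} is the pair $(\lambda_\sigma,\kappa_\sigma)$, where $\kappa_\sigma$ is the number of members of $\Pi$ among $S_{\sigma\sigma},L_{\sigma\sigma}$, and $\lambda_\sigma=0,1,2,3,4,5$ according as $\Pi\cap\{C_\sigma,O_{\sigma\sigma},E_\sigma,S_{\sigma\bs}\}$ is
\begin{gather*}
\emptyset,\qquad\{C_\sigma\},\qquad\{C_\sigma,O_{\sigma\sigma}\},\qquad\{C_\sigma,O_{\sigma\sigma},E_\sigma\},\\
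\{C_\sigma,O_{\sigma\sigma},S_{\sigma\bs}\},\qquad\{C_\sigma,O_{\sigma\sigma},E_\sigma,S_{\sigma\bs}\}.
\end{gather*}
\end{definition}

The type determines which of these six relations lie in $\Pi$. The local rules allow exactly $14$ types: the six types $(\lambda,0)$, and the eight types $(\lambda,\kappa)$ with $\lambda\in\{1,2,3,5\}$ and $\kappa\in\{1,2\}$.

\begin{theorem}[The list of clones above $\DMA$]\label{thm:list}
There are exactly $187$ clones above $\DMA$. Their profiles are the following sets, where relations which are not mentioned are absent. Families marked with $\sigma$ or $\tau$ occur once for each value of the index, and the numbers in brackets count one occurrence.
\begin{enumerate}[\rm(F1)]
\item The sets $\emptyset$ and $\{L_{\nv\bv}\}$. \hfill $[2]$
\item The sets $\{B\}$ and $\{B,H\}$. \hfill $[2]$
\item $(\sigma)$ The sort $A_\sigma$ with any type at $\sigma$. If this type is $(4,0)$, $(5,1)$, or $(5,2)$, then $L_{\nv\bv}$ may be added. \hfill $[17]$
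\item $(\sigma)$ The sorts $A_\sigma,B$ with any type at $\sigma$ such that $\lambda_\sigma\leq3$. \hfill $[10]$
\item The sorts $A_\nv,A_\bv,B$ with types $(\lambda_\nv,0)$ and $(\lambda_\bv,0)$, where $\lambda_\nv,\lambda_\bv\in\{0,1,2,4\}$ and $\{\lambda_\nv,\lambda_\bv\}\neq\{0,4\}$. If $\lambda_\nv=\lambda_\bv=4$, then $L_{\nv\bv}$ may be added. \hfill $[15]$
\item $(\sigma)$ The relations $A_\nv,A_\bv,B,O_{\sigma\bs}$ with a type other than $(0,0)$ at $\sigma$ and a type $(\lambda_\bs,0)$ at $\bs$, where $\lambda_\bs\in\{0,1,2,4\}$. It is required that $\lambda_\bs\neq0$ if $\lambda_\sigma\geq4$, and that $\kappa_\sigma\geq1$ if $\lambda_\bs=4$. If $\lambda_\sigma=5$ and $\lambda_\bs=4$, then $L_{\nv\bv}$ may be added. \hfill $[45]$
\item The relations $A_\nv,A_\bv,B,I$ together with one of the following, where $\mathbf C$, $\mathbf O$, $\mathbf E$ stand for all relations $C_\sigma$, all $O_{\sigma\rho}$, all $E_\sigma$, and $\mathbf S_\tau$ stands for $S_{\nv\tau},S_{\bv\tau}$:
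\begin{enumerate}[\rm(a)]
\item a possibly empty initial segment of $\mathbf C,\mathbf O,\mathbf E$, and optionally $H$; \hfill $[8]$
\item $(\tau)$ $\mathbf C,\mathbf O,\mathbf S_\tau$, optionally $\mathbf E$, and optionally $L_{\tau\tau}$; \hfill $[4]$
\item $\mathbf C,\mathbf O,\mathbf E,\mathbf S_\nv,\mathbf S_\bv$, and one of the sets $\emptyset$, $\{H\}$, $\{L_{\nv\bv}\}$, $\{L_{\sigma\sigma}\}$, $\{L_{\sigma\sigma},L_{\nv\bv}\}$, $\{H,L_{\nv\nv},L_{\bv\bv},L_{\nv\bv}\}$. \hfill $[8]$
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
We determine the closed sets $\Pi$ without singletons. In each case we first discard the relations which the rules exclude. We then record those instances of (R1)--(R5) which are neither vacuous nor consequences of the local rules and the hypothesis of the case. These instances are therefore both necessary and sufficient for closedness.

Suppose that $A_\nv,A_\bv\notin\Pi$. By (R1) and (R2), $\Pi\subseteq\{B,H,L_{\nv\bv}\}$. The remaining conditions are that $H$ implies $B$ and that $B$ excludes $L_{\nv\bv}$. This gives (F1) and (F2).

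Suppose that $A_\sigma\in\Pi$ and $A_\bs\notin\Pi$. By (R1) and (R2), the type at $\bs$ is $(0,0)$ and $O_{\nv\bv},O_{\bv\nv},I,H$ are absent. The remaining conditions are
\[
L_{\nv\bv}\To S_{\sigma\bs},\qquad E_\sigma,L_{\nv\bv}\To S_{\sigma\sigma},\qquad B\text{ excludes }S_{\sigma\bs}.
\]
Without $B$ we get the $14+3$ sets of (F3), and with $B$ the $4+6$ sets of (F4).

From now on let $A_\nv,A_\bv\in\Pi$, so that $B\in\Pi$. Beyond the local rules, (R3) says that
\begin{equation}\label{eq:allsorts}
L_{\nv\bv}\To S_{\sigma\bs},\qquad S_{\sigma\bs}\To C_\bs,\qquad S_{\sigma\sigma}\To O_{\sigma\bs},\qquad E_\sigma\To O_{\sigma\bs}.
\end{equation}
In particular, if $O_{\sigma\bs}\notin\Pi$, then $\kappa_\sigma=0$ and $\lambda_\sigma\in\{0,1,2,4\}$. If $I\notin\Pi$, then by (R1) the relation $H$ is absent and at most one of $O_{\nv\bv},O_{\bv\nv}$ is present.

Suppose that $I,O_{\nv\bv},O_{\bv\nv}\notin\Pi$. Only the first two rules of~\eqref{eq:allsorts} remain. They give the $16-2+1$ sets of (F5).

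Suppose that $I\notin\Pi$ and $O_{\sigma\bs}\in\Pi$. Then $C_\sigma\in\Pi$, which leaves $13$ types at $\sigma$ and $4$ types at $\bs$. The remaining conditions are
\[
S_{\sigma\bs}\To C_\bs,\qquad S_{\bs\sigma}\To S_{\sigma\sigma},\qquad L_{\nv\bv}\To S_{\sigma\bs},\qquad L_{\nv\bv}\To S_{\bs\sigma},
\]
the second of which comes from (R5). The rule $E_\sigma,L_{\nv\bv}\To S_{\sigma\sigma}$ follows from them. Of the $52$ pairs of types, the first condition removes $4$ and the second removes $5$ others. The relation $L_{\nv\bv}$ can be added in $2$ cases. This gives the $45$ sets of (F6).

Finally, suppose that $I\in\Pi$. Then (R5) says precisely that each of the groups $\mathbf C,\mathbf O,\mathbf E,\mathbf S_\tau$ is wholly present or wholly absent. The other rules become
\begin{gather*}
\mathbf E\To\mathbf O\To\mathbf C,\qquad\mathbf S_\tau\To\mathbf O,\qquad\mathbf S_\nv,\mathbf S_\bv\To\mathbf E,\qquad L_{\sigma\tau}\To\mathbf S_\tau,\\
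H,\mathbf S_\tau\To\mathbf S_\bt,\qquad L_{\nv\nv},L_{\bv\bv}\To H,\qquad H,L_{\sigma\tau}\To L_{\sigma\bt}.
\end{gather*}
We obtain (a), (b), or (c) according as none, one, or both of $\mathbf S_\nv,\mathbf S_\bv$ are present. This gives $8+2\cdot4+8=24$ sets.

Altogether there are $2+2+2\cdot17+2\cdot10+15+2\cdot45+24=187$ sets.
\end{proof}

\begin{theorem}[The list of clones above $\DML$]\label{thm:570}
There are exactly $570$ clones above $\DML$. Their profiles are obtained from the sets $\Pi$ of Theorem~\ref{thm:list} by adding no singleton, by adding both singletons, or by adding only $\{\bs\}$ in case $\Pi$ contains none of $S_{\sigma\sigma},E_\sigma,O_{\sigma\bs},I,H$. For each $\sigma$ there are $98$ profiles of the last kind.
\end{theorem}

\begin{proof}
The description holds because singletons occur only in (R6). Fix $\sigma$. The sets which avoid the five relations are: both sets of (F1), one of (F2), five of (F3) and three of (F4) with index $\sigma$, all of (F5), and all of (F3), (F4), (F6) with index $\bs$. Their number is $2+1+5+3+15+17+10+45=98$, and $2\cdot187+2\cdot98=570$.
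\end{proof}

Let us see how the descriptions in~\cite{prenosil} fit into this list. The function $\Box x:=x\wedge\partial x$ is interdefinable with the discriminator over $\DMA$. It preserves $A_\nv,A_\bv,B,H,I$, but not $C_\sigma$, $L_{\nv\bv}$, or $\{\sigma\}$, and hence no other basic relation. The ten discriminator clones therefore correspond to the ten closed subsets of $\{A_\nv,A_\bv,B,H,I\}$. The theorem on covers is the first half of the next corollary.

\begin{corollary}[Covers]\label{cor:covers}
The covers of $\DMA$ are the three clones whose profiles are given in \textup{(F7c)} by $\{H\}$, $\{L_{\nv\nv},L_{\nv\bv}\}$, and $\{L_{\bv\bv},L_{\nv\bv}\}$. The clone $\DML$ has exactly four covers, namely $\DMA$ and the intersections of these three clones with $\Pol(\{\nv\},\{\bv\})$.
\end{corollary}

\begin{proof}
Each set in Theorem~\ref{thm:list} other than the largest one is contained in one of these three, which are incomparable. A profile which contains the largest one contains both singletons or neither, by (R6).
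\end{proof}

Generating sets can be verified just as quickly. Let $\theta_\sigma$ be the unary function which fixes $\sigma$ and maps the other three elements to $\tv$.

\begin{corollary}[Persistent clones]
The clone of all persistent functions which preserve $B$ is $\Clo(\DMA,\theta_\nv,\theta_\bv)$. The clone of all persistent functions which preserve $A_\sigma$ is $\Clo(\DMA,\sigma,\theta_\bs)$.
\end{corollary}

\begin{proof}
The generators are persistent and preserve the sort in question. The function $\theta_\bs$ maps $(\sigma,\bs)$ to $(\tv,\bs)$, so it preserves neither $O_{\sigma\bs}$ nor $E_\sigma$. The constant $\sigma$ does not preserve $B$. In Theorem~\ref{thm:list} exactly one set contains $L_{\nv\bv},B$ and avoids $O_{\nv\bv},O_{\bv\nv}$. Likewise, exactly one contains $L_{\nv\bv},A_\sigma$ and avoids $B,E_\sigma$. In each case it is the least closed set containing the two given relations.
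\end{proof}

This corrects a statement at the end of Section~3 of the arXiv version of~\cite{prenosil}, according to which these clones require binary generators over $\DMA$. The function $\mathrm{pbp}^2_1$ tabulated there maps $(\tv,\nv)$ to $\fv$ and $(\tv,\tv)$ to $\tv$, so it is not persistent.

\begin{theorem}[Ternary generators]
Each clone above $\DML$ is generated by its ternary functions. There is a clone above $\DMA$ which is not generated by its binary functions.
\end{theorem}

\begin{proof}
Each basic relation is generated under $\wedge,\vee,-$ by at most three elements. This is clear for the unary ones. For the binary ones we may take
\begin{align*}
I&\colon(\tv,\tv),(\nv,\bv), & O_{\sigma\tau}&\colon(\tv,\tv),(\sigma,\tv),(\sigma,\tau),\\
H&\colon(\nv,\bv),(\bv,\nv), & E_\sigma&\colon(\tv,\tv),(\sigma,\nv),(\sigma,\bv),\\
C_\sigma&\colon(\sigma,\tv),(\tv,\sigma), & L_{\sigma\tau}&\colon(\sigma,\bt),(\bs,\tau),(\sigma,\tv),\\
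S_{\sigma\tau}&\colon(\sigma,\bt),(\tv,\tau).
\end{align*}
Indeed, these pairs generate a relation with the correct domain and range, and by Lemma~\ref{lem:relations} no smaller compatible relation with this domain and range contains them. If $f\in\cl$ fails to preserve a basic relation, we may write the offending arguments as ternary functions $g_1,\dots,g_k\in\DML$ of the generators. Then the ternary function $f(g_1,\dots,g_k)\in\cl$ also fails to preserve it. So $\cl$ has the same profile as the clone generated by its ternary functions.

Now let $\cl$ be the cover of $\DMA$ which preserves $H$. It preserves each compatible relation containing $(\tv,\tv)$, except for the relations $L_{\sigma\tau}$. Given $r_1,r_2\in L_{\sigma\tau}$, consider the compatible relation $R\subseteq L_{\sigma\tau}$ generated by $r_1$, $r_2$, and $(\tv,\tv)$. If $\dom R=\ran R=D$, then $\{r_1,r_2\}=\{(\sigma,\bt),(\bs,\tau)\}$ and $R$ is a bijection. In all cases $\cl$ therefore preserves $R$. It follows that the binary functions in $\cl$ preserve each $L_{\sigma\tau}$, and so lie in $\DMA$.
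\end{proof}

\section{De~Morgan clones below $\DML$}
\label{sec:below}

We now turn to fragments of Belnap--Dunn logic. Our argument uses an absorbing value, in the spirit of Yanov and Muchnik~\cite{yanov-muchnik}. Graph homomorphisms were used by P\v{r}enosil~\cite{prenosil-thesis} to study a different lattice, that of the extensions of Belnap--Dunn logic by rules.

Graphs in this section are finite and simple, and have at least one edge. To a graph $G$ on the vertices $1,\dots,k$ we assign the function
\[
g_G(x_1,\dots,x_k):=\bigwedge_{i=1}^k x_i\ \wedge\bigwedge_{\{i,j\}\text{ an edge of }G}(-x_i\vee-x_j),
\]
which belongs to $\DML$. For $\bar a\in A_\nv^k$ we have $g_G(\bar a)=\fv$ if some $a_i$ is $\fv$ or if $\{i:a_i=\tv\}$ contains an edge. Otherwise $g_G(\bar a)=\nv$.

\begin{lemma}[Homomorphism Lemma]\label{lem:hom}
Let $\mathcal G$ be a set of graphs. If $g_G$ belongs to $\Clo\{g_K:K\in\mathcal G\}$, then some $K\in\mathcal G$ has a homomorphism to $G$.
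\end{lemma}

\begin{proof}
Since $g_G(\tv,\dots,\tv)=\fv$, a term which defines $g_G$ is not a variable. It therefore has a subterm $g_K(x_{h(1)},\dots,x_{h(l)})$ with $K\in\mathcal G$, all of whose arguments are variables. We claim that $h$ is a homomorphism from $K$ to $G$.

Let $\{i,j\}$ be an edge of $K$. Assign $\tv$ to $x_{h(i)}$ and $x_{h(j)}$, and $\nv$ to all other variables. The subterm then has the value $\fv$. All subterms take values in $A_\nv$, and on this set each generator returns $\fv$ whenever one of its arguments is $\fv$. The whole term thus has the value $\fv$. Hence $\{h(i),h(j)\}$ contains, and therefore is, an edge of $G$.
\end{proof}

\begin{theorem}[A continuum of clones]
The power set of $\mathbb N$ embeds as a partial order into the lattice of clones below $\DML$. In particular, there are exactly $2^{\aleph_0}$ clones below $\DMA$.
\end{theorem}

\begin{proof}
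By a theorem of Erd\H{o}s~\cite{erdos}, for each $k$ there is a graph whose girth and chromatic number both exceed $k$. Let $G_0$ be a triangle. Choose $G_j$ so that its girth and chromatic number exceed the number of vertices of each $G_i$ with $i<j$. For $i<j$ there is no homomorphism from $G_j$ to $G_i$, as $G_j$ needs too many colours. There is none from $G_i$ to $G_j$ either, as its image would be a forest, while $G_i$ is not $2$-colourable.

By Lemma~\ref{lem:hom}, the clone generated by $\{g_{G_i}:i\in J\}$ contains $g_{G_j}$ if and only if $j\in J$. This gives the embedding. The upper bound holds because there are only countably many finitary functions on $D$.
\end{proof}

The proof only uses values in $A_\nv$, so it applies equally to the clone of Kleene's strong three-valued logic.

\section{Classifying the expansions}
\label{sec:classification}

Each clone $\cl\supseteq\DML$ determines a logic with a connective for each function in $\cl$ and with the designated set $F:=\{\tv,\bv\}$. That is, $\Gamma\vdash g$ if $g$ takes a value in $F$ whenever all functions in $\Gamma$ do. We now locate these logics in the Leibniz and Frege hierarchies~\cite{font}. For clones above $\DMA$, criteria equivalent to those below were given in~\cite[Section~6]{prenosil}, mostly in terms of definable functions. Here we drop the constants, state the criteria in terms of profiles, and find all clones which satisfy them.

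\begin{definition}[Classes of clones]
A clone $\cl\supseteq\DML$ is
\begin{itemize}
\item \emph{selfextensional} if interderivability is compatible with all connectives,
\item \emph{protoalgebraic} if there is a set $\Gamma(x,y)\subseteq\cl$ such that $\emptyset\vdash\Gamma(x,x)$ and $x,\Gamma(x,y)\vdash y$,
\item \emph{equivalential} if $\Gamma$ can moreover be chosen so that for each $f\in\cl$ we have $\Gamma(x_1,y_1),\dots,\Gamma(x_k,y_k)\vdash\Gamma(f(\bar x),f(\bar y))$,
\item \emph{truth-equational} if there is a set of equations in one variable such that, in each matrix model of the logic, an element is designated if and only if it satisfies the equations modulo the Leibniz congruence,
\item \emph{algebraizable} if it is equivalential and truth-equational.
\end{itemize}
\end{definition}

Here the \emph{Leibniz congruence} of a matrix identifies two elements if each unary polynomial sends both or neither of them to a designated value. An element of $D$ is determined by whether it and its negation lie in $F$. The Leibniz congruence of the defining matrix is therefore the identity. For the same reason, $\cl$ is selfextensional if and only if interderivable functions in $\cl$ are equal.

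We claim no novelty for the first of our criteria (see~\cite{prenosil}, and also~\cite{avron20,pynko}), only for the list which it yields.

\begin{theorem}[Selfextensional clones]
A clone above $\DML$ is selfextensional if and only if it preserves $H$. There are $14$ such clones. Those above $\DMA$ form a chain with $7$ elements.
\end{theorem}

\begin{proof}
Two functions $f$ and $g$ are interderivable if and only if $p\circ f=p\circ g$. If $f$ is harmonious, then $q(f(\bar a))=p(f(\partial\bar a))$, so $p\circ f$ determines $f$.

Conversely, let $\cl$ be selfextensional and let $\bar a\in D^k$. The map $f\mapsto p\circ f$ embeds the lattice of $(k+1)$-ary functions in $\cl$ into a finite power of $\{0,1\}$. The map $f\mapsto q(f(\bar a,\tv))$ is a homomorphism from this lattice onto $\{0,1\}$. Let $f_1$ be the least function sent to $1$ and $f_0$ the greatest function sent to $0$. As $f_1\nleq f_0$, there is a tuple $\bar c$ with $p(f_1(\bar c))=1$ and $p(f_0(\bar c))=0$. Then $q(f(\bar a,\tv))=p(f(\bar c))$ for all $f$. Taking $f$ to be $x_i$ and $-x_i$ shows that $c_i=\partial a_i$ for $i\leq k$. Thus $q(f(\bar a))=p(f(\partial\bar a))$ for each $k$-ary $f\in\cl$. Applied to $f$ and $-f$, this gives $f(\partial\bar a)=\partial f(\bar a)$.

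In Theorem~\ref{thm:list}, the relation $H$ occurs in one set of (F2), four of (F7a), and two of (F7c). These form a chain. To each of them we may add both singletons or neither.
\end{proof}

\begin{theorem}[Protoalgebraic clones]
A clone above $\DML$ is protoalgebraic if and only if it is equivalential, and if and only if it preserves none of
\[
\{\nv\},\quad L_{\nv\bv},\quad O_{\nv\nv},\quad O_{\bv\bv},\quad N_\nv,\quad N_\bv.
\]
There are $27$ such clones, $16$ of which lie above $\DMA$.
\end{theorem}

\begin{proof}
Let $\Gamma$ witness that $\cl$ is protoalgebraic. Then $\Gamma\neq\emptyset$ and $\gamma(\nv,\nv)\in F$ for $\gamma\in\Gamma$, so $\cl$ does not preserve $\{\nv\}$. Each of $L_{\nv\bv},O_{\nv\nv},N_\nv$ is contained in $\sqsubseteq$ and contains $(\nv,\tv)$ and $(\nv,\fv)$. If it were preserved, then $\gamma(\nv,\nv)\sqsubseteq\gamma(\tv,\fv)$ and thus $\gamma(\tv,\fv)\in F$ for all $\gamma\in\Gamma$. This contradicts $x,\Gamma(x,y)\vdash y$. The same argument, with the pairs $(\fv,\bv)$ and $(\fv,\fv)$, excludes $O_{\bv\bv}^{-1}$ and $N_\bv^{-1}$.

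Conversely, suppose that $\cl$ preserves none of the six relations. For $d\in D$, $a\in F$, and $c\notin F$, consider the relation
\[
R:=\{(\gamma(d,d),\gamma(a,c)):\gamma\in\cl\text{ binary}\}\in\Inv\cl.
\]
We claim that $R$ meets $F\times(D\setminus F)$. If not, then $p(x)\leq p(y)$ holds in $R$, so $R\subseteq L_{\nv\bv}$ as in the proof of Lemma~\ref{lem:relations}. Because $R$ contains $(d,a)$ and $(d,c)$, it is not a bijection and its range is a sort. If it is a product, its domain must be $\{\nv\}$, which is impossible. So $R=\mr U\mu V\nu$ is marked, with $\mu\neq\bv$ and $\nu\neq\nv$. Up to converse, it is then $L_{\nv\bv}$, $N_\sigma$, $O_{\sigma\sigma}$, $S_{\sigma\bs}$, $E_\sigma$, $O_{\sigma\bs}$, or $C_{\nv\bv}$. The first three are excluded by assumption. The next two yield $O_{\sigma\sigma}$. The last two yield $B$ and hence some $N_\sigma$. This proves the claim.

Choose $\gamma_{d,a,c}\in\cl$ which sends $(d,d)$ into $F$ and $(a,c)$ outside $F$, and put
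\[
x\to y:=\bigwedge_{a\in F,\ c\notin F}\ \bigvee_{d\in D}\gamma_{d,a,c}(x,y).
\]
Since $F$ is a prime filter, $d\to d\in F$ for all $d$, and $a\to c\notin F$ for $a\in F$ and $c\notin F$. The conjunction of $x\to y$, $y\to x$, $-x\to-y$, and $-y\to-x$ is then designated if and only if $x=y$. It witnesses that $\cl$ is equivalential, and hence protoalgebraic.

Recall that $N_\sigma$ is preserved if and only if $B$ and $C_\sigma$ are. The protoalgebraic clones above $\DMA$ are therefore the ten discriminator clones and the six clones of (F3) with $\lambda_\sigma=1$. We may add $\{\bv\}$ to all of their profiles except for the three which contain $H$ or $I$ and the two which contain $S_{\nv\nv}$. This gives $11$ more clones.
\end{proof}

\begin{theorem}[Truth-equational clones]
A clone above $\DML$ is truth-equational if and only if it preserves none of $\{\nv\}$, $I$, $H$. There are $260$ such clones, $162$ of which lie above $\DMA$.
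\end{theorem}

\begin{proof}
If $\cl$ preserves $\{\nv\}$, its logic has no theorems. The one-element matrix with no designated value is then a model, and it satisfies all equations. If $\cl$ preserves $I$ or $H$, then $u(\bv)=\partial u(\nv)$ for each unary $u\in\cl$. No equations can then separate $\bv$ from $\nv$ in the defining matrix. In either case $\cl$ is not truth-equational.

Suppose that $\cl$ preserves none of the three relations. The relation $R:=\{(u(\nv),u(\bv)):u\in\cl\text{ unary}\}$ is preserved by $\cl$ and contains $(\nv,\bv)$. It is therefore not a bijection, and its domain is a sort. If it is a product, it contains $(\tv,\bv)$. If it is marked, it contains $(\tv,\bv)$ or $(\nv,\tv)$. For the corresponding $u$, the function $x\vee-x\vee u(x)$ is $\theta_\bv$ or $\theta_\nv$. In the latter case $\cl$ does not preserve $\{\bv\}$ either, so $\tv\in\cl$.

The rest of the argument is that of~\cite{prenosil}. We take the equation $\theta_\bv(x)\approx x$ in the first case, and the equations $\theta_\nv(x)\approx\tv$ and $x\vee-x\approx x$ in the second. These equations hold on $F$. In the presence of the premise $x$, their two sides are thus interchangeable in every context. Each designated element of a model therefore satisfies them modulo the Leibniz congruence. Conversely, an element which does so is designated. This follows from $\emptyset\vdash\theta_\bv(x)$ in the first case, and from $\emptyset\vdash\tv$ and $\theta_\nv(x)\vdash x\vee-x$ in the second.

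Of the $187$ profiles without singletons we must remove the $24$ of (F7) and the set $\{B,H\}$, which leaves $162$. All $98$ profiles whose only singleton is $\{\bv\}$ qualify.
\end{proof}

\begin{corollary}[Algebraizable clones]
There are exactly $24$ algebraizable clones above $\DML$, and $13$ of them lie above $\DMA$. The only clones above $\DML$ which are both protoalgebraic and selfextensional are $\Pol(H)$ and $\Pol(H,I)$.
\end{corollary}

\begin{proof}
Exactly three of the $27$ protoalgebraic clones preserve $H$ or $I$. They are $\Pol(H)$, $\Pol(I)$, and $\Pol(H,I)$, and all three lie above $\DMA$.
\end{proof}

The last two clones of the corollary are the expansions by conflation and by $\Box$ which were singled out in~\cite{prenosil}. Dropping the constants thus produces no further expansion with both properties. Figure~\ref{fig:census} collects the numbers obtained in this section.

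\begin{figure}[ht]
\begin{tabular}{l|cc}
 & above $\DMA$ & above $\DML$\\ \hline
all clones & 187 & 570\\
truth-equational & 162 & 260\\
protoalgebraic (equivalential) & 16 & 27\\
algebraizable & 13 & 24\\
selfextensional & 7 & 14\\
protoalgebraic and selfextensional & 2 & 2
\end{tabular}
\caption{The four-valued expansions of Belnap--Dunn logic}
\label{fig:census}
\end{figure}

\end{document}
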